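\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{theorem}

\newcommand{\kk}{{\sf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Po}{P}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rate}{rate}
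\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ker}{Ker}

\title[Tate complexes of $n+1$ general quadrics]{Tate complexes of rings\\ defined by $n+1$ general quadrics in $n$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ring defined by $n+1$ general quadrics in $n$ variables, and let $A$ be the Gorenstein ring linked to it. We give a short, self-contained proof of the theorem of Diethorn, G\"unt\"urk\"un, Hardesty, Mete, \c{S}ega, Sobieska and Veliche on the Poincar\'e series, rates, socle, relations and Yoneda algebra of these rings. A rank condition on a single matrix forces the higher homology of a Tate complex over each ring into one strand, and one long exact sequence then computes the invariants. The proof works in characteristic zero or greater than $(n+2)/4$, whereas the original one assumes characteristic zero or greater than $n$.
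\end{abstract}
\maketitle

\section{Introduction}

Over a complete intersection of quadrics the residue field has an explicit linear resolution, constructed by Tate \cite{Tate}. Much of the good homological behavior of these rings can be read from it: they are Koszul, and their modules have rational Poincar\'e series \cite{Gulliksen}. Tate's complex can be written down for any list of quadrics. If the list is not a regular sequence, one may still hope that its homology is small enough for some of this behavior to survive.

The first case to examine is that of $n+1$ general quadrics in $n$ variables. In characteristic zero the Hilbert function of the quotient is known from work of Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, and its resolution over the polynomial ring was studied by Migliore and Mir\'o-Roig \cite{MM}. Resolutions over the quotient itself are the subject of a recent paper of Diethorn, G\"unt\"urk\"un, Hardesty, Mete, \c{S}ega, Sobieska and Veliche \cite{DGH}, who proved the theorem below in characteristic zero or greater than $n$. Our purpose is to give a simpler proof, which also weakens this hypothesis. The terms \emph{rate} and \emph{general} are recalled in \ref{c:notation} and Definition~\ref{d:general}.

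\begin{maintheorem}
Fix $n\ge 2$ and put $\ell=\lfloor\frac{n-2}{2}\rfloor$. Let $Q=\kk[x_1,\dots,x_n]$, where $\kk$ is an infinite field whose characteristic is zero or greater than $\frac{n+2}{4}$. For general quadrics $f_1,\dots,f_{n+1}$ in $Q$ the following hold.
\begin{enumerate}[\rm(A)]
\item Set $R=Q/(f_1,\dots,f_{n+1})$.
\begin{enumerate}[\quad$(1)$]
\item Every finitely generated graded $R$-module has a rational Poincar\'e series, and
\[
\Po^R_\kk(t,u)=\frac{(-t)^\ell}{\Hilb_R(-tu)+(1-tu)^n\bigl((-t)^\ell-1\bigr)(1-t^2u^2)}\,.
\]
\item $\rate(R)=\frac{\ell}{2}+1$.
\item The ring $R$ is level of socle degree $n-\ell-1$, and its type is the Catalan number $C_{\ell+2}$.
\end{enumerate}
\item Assume $n\ge4$, and set $G=(f_1,\dots,f_n):(f_{n+1})$ and $A=Q/G$.
\begin{enumerate}[\quad$(1)$]
\item Every finitely generated graded $A$-module has a rational Poincar\'e series, and
\[
\Po^A_\kk(t,u)=\frac{(-t)^{\ell-1}}{\Hilb_A(-tu)+(1-tu)^n\bigl((-t)^{\ell-1}-1\bigr)}\,.
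\]
\item $\rate(A)=\ell$, and $A$ has minimal rate.
\item The $\kk$-algebra $\Ext_A(\kk,\kk)$ is generated in degrees $1$ and $2$.
\item The ideal $G$ is generated in degrees $2$ and $\ell+1$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

We prove all the conclusions for any quadrics that satisfy the three rank conditions of Definition~\ref{d:admissible}, and Theorem~\ref{t:general} shows that general quadrics do so. Parts (A.3) and (B.4) are Corollary~\ref{c:level}, parts (A.1) and (B.1) are Corollary~\ref{c:poincare}, parts (A.2) and (B.2) are Corollary~\ref{c:rate}, and (B.3) is Theorem~\ref{t:yoneda}. Besides basic homological algebra, the proofs use Tate's resolution, duality for Artinian complete intersections, the Hilbert--Serre theorem, and the cobar complex.

From \cite{DGH} we keep the plan of proving that $\ann_P(f_{n+1})$ has a linear resolution over $P=Q/(f_1,\dots,f_n)$, by semicontinuity from an example in which a square $x_i^2$ relates odd $n$ to even $n$. The argument there rests on the Betti numbers of $Q/(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^2)$, obtained in a companion paper, and on the periodic resolution of $\kk$ over a hypersurface. Here the example for odd $n$ is just a tensor product, and one determinant controls all homological degrees. For the consequences, \cite{DGH} constructs trivial Massey operations, applies several theorems of Levin on Golod homomorphisms, and compares Betti tables over $Q$. We replace the first two steps by Lemma~\ref{l:formal}, which treats $R$ and $A$ together, and the third by duality over $P$.

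Several of the ideas have earlier sources. The formula in Theorem~\ref{t:poincare}(1) is of the kind L\"ofwall \cite[Theorem B.4]{Lofwall} obtained for generalized Koszul complexes with homology in two strands; see also \cite{Roos}. The proof of rationality adapts Gulliksen's use of operators \cite{Gulliksen} and Levin's argument for Golod homomorphisms \cite[Proposition 5.18]{AKM}. Lemma~\ref{l:lefschetz} is the classical $\mathfrak{sl}_2$ argument (see \cite{Proctor,Watanabe}), applied to the analogue of a symplectic form; compare \cite{MS} for exterior algebras. Once linearity is known, (B.3) for $n\ge6$ could also be deduced from \cite[Proposition 2.3]{CP}, a consequence of \cite[Theorem 5.15]{CS}. Finally, in characteristic zero Dannetun \cite[Corollary 3.12]{Dannetun} proved levelness for $n+1$ general forms of which one is a quadric. None of these results is assumed below.

\section{Preliminaries}

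This section fixes notation and recalls Tate's construction. Until Section~\ref{s:general} the field $\kk$ is arbitrary. We keep $n$, $\ell$ and $Q$ as in the Main Theorem, so that $n=2\ell+2$ or $n=2\ell+3$. Unadorned tensor products are over $\kk$, and $(-)^*$ is the graded $\kk$-dual.

\begin{chunk}\label{c:notation}
Let $S$ be a standard graded $\kk$-algebra, with homogeneous maximal ideal $\m$. Complexes of graded $S$-modules and their homology carry a homological degree $i$ and an internal degree $j$. The elements with $j-i=s$ form \emph{strand $s$}. We give $\Ext_S(M,\kk)$ the bigrading of its dual $\Tor^S(M,\kk)$.

For a bigraded vector space $X$ we write $X(t,u)=\sum\dim_\kk X_{i,j}\,t^iu^j$. The \emph{Poincar\'e series} $\Po^S_M(t,u)$ is the series of $\Tor^S(M,\kk)$, and $M$ is \emph{$a$-linear} if this space lies in strand $a$. The \emph{rate} of $S$, introduced in \cite{Backelin}, is
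\[
\rate(S)=\sup\Bigl\{\frac{j-1}{i-1}\;\Big|\; i\ge2\text{ and }\Tor^S_i(\kk,\kk)_j\ne0\Bigr\}.
\]
A quotient of $Q$ by an ideal contained in $Q_{\ge2}$ has \emph{minimal rate} if its rate is one less than the largest degree of a minimal generator of that ideal.
\end{chunk}

\begin{chunk}\label{c:tate}
Let $f_1,\dots,f_c$ be quadrics, with $f_j=\sum_{p\le q}a_{jpq}x_px_q$. Let $\Lambda$ be the exterior algebra over $\kk$ on elements $E_1,\dots,E_n$ of bidegree $(1,1)$. Let $\partial$ be the Koszul differential on $Q\otimes\Lambda$, with $\partial E_p=x_p$. Put $z_j=\sum_{p\le q}a_{jpq}x_pE_q$, so that $\partial (z_j)=f_j$. We also write $z_j$ for left multiplication by this element.

Let $\Gamma$ be the vector space with basis $\{T^{(\alpha)}\}_{\alpha\in\mathbb N^c}$, where $T^{(\alpha)}$ has bidegree $(2|\alpha|,2|\alpha|)$. The polynomial ring $\kk[\theta]=\kk[\theta_1,\dots,\theta_c]$ acts on $\Gamma$ by $\theta^\beta T^{(\alpha)}=T^{(\alpha-\beta)}$, which is read as $0$ if $\alpha-\beta\notin\mathbb N^c$. Thus $\Gamma^*\cong\kk[\theta]$. Moreover,
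\begin{equation}\label{e:divisible}
\mu\Gamma=\Gamma\quad\text{for every nonzero }\mu\in\kk[\theta].
\end{equation}
Indeed, fix a monomial order and let $\theta^\beta$ be the least monomial of $\mu$. Then $\mu T^{(\alpha+\beta)}$ is a nonzero multiple of $T^{(\alpha)}$ plus smaller terms, and \eqref{e:divisible} follows by induction on $\alpha$.

Put $V=\Lambda\otimes\Gamma$. This space lies in strand $0$, and
\begin{equation}\label{e:V}
V(t,u)=\frac{(1+tu)^n}{(1-t^2u^2)^c}\,.
\end{equation}
For a graded quotient ring $S$ of $Q/(f_1,\dots,f_c)$, the \emph{Tate complex} is the complex of free $S$-modules
\[
\cT_c(S)=S\otimes V,\qquad d=\partial+z_1\theta_1+\dots+z_c\theta_c\,.
\]
Its strand $s$ is $S_s\otimes V$, and $d$ maps it to strand $s+1$. The operators $\theta_j$ commute with $d$, and $\HH_0(\cT_c(S))=\kk$.

If $f_1,\dots,f_c$ is a regular sequence and $P=Q/(f_1,\dots,f_c)$, then $\cT_c(P)$ is a free resolution of $\kk$ over $P$ by \cite[Theorem 4]{Tate}. In that case $\kk$ is $0$-linear over $P$, and $\HH(\cT_c(S))=\Tor^P(S,\kk)$.
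\end{chunk}

\begin{setting}\label{set}
For quadrics $f_1,\dots,f_{n+1}$ in $Q$ we set
\[
P=Q/(f_1,\dots,f_n),\qquad R=P/f_{n+1}P,\qquad L=\ann_P(f_{n+1}),\qquad A=P/L=Q/G.
\]
Suppose that $P$ is Artinian. Then it is a complete intersection with $\dim_\kk P_j=\binom nj$, and the products $P_j\times P_{n-j}\to P_n\cong\kk$ are perfect pairings. The orthogonal complement of $f_{n+1}P$ is $L$, so there is an isomorphism of graded $P$-modules
\begin{equation}\label{e:dual}
L\cong R^*(-n).
\end{equation}
\end{setting}

\section{A linear resolution over the complete intersection ring $P$}

Here we isolate the conditions on the quadrics that the proof needs, and deduce from them that $L$ is linear. The statements about the socle of $R$ and the generators of $G$ follow at once.

\begin{definition}\label{d:admissible}
In Setting~\ref{set}, we call $f_1,\dots,f_{n+1}$ \emph{admissible} if
\begin{enumerate}[\quad(a)]
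\item $P_{n+1}=0$;
\item $R_{n-\ell}=0$;
\item the map $\partial+z_n\colon R_{\ell+1}\otimes\Lambda\to R_{\ell+2}\otimes\Lambda$ is surjective.
\end{enumerate}
When $n$ is even, (b) says that $R_{\ell+2}=0$, and so it implies (c).
\end{definition}

\begin{theorem}\label{t:linear}
If $f_1,\dots,f_{n+1}$ is admissible, then the $P$-module $L$ is nonzero and $(\ell+1)$-linear.
\end{theorem}

\begin{proof}
By (a) the isomorphism \eqref{e:dual} is available. It shows that $L\ne0$ and, by (b), that $L_j=0$ for $j\le\ell$. Hence $\Tor^P(L,\kk)$ lies in strands $\ge\ell+1$, and $f_{n+1}\neq0$ in $P$. The exact sequences $0\to L\to P\to A\to0$ and $0\to A(-2)\to P\to R\to0$ give $\Tor_1^P(R,\kk)\cong\kk(-2)$ and
\begin{equation}\label{e:shift}
\Tor^P_i(L,\kk)_j\cong\Tor^P_{i+1}(A,\kk)_j\cong\Tor^P_{i+2}(R,\kk)_{j+2}\quad\text{for }i\ge0.
\end{equation}
It therefore suffices to show that $\cT_n(R)$ has no homology in strands $\ge\ell+2$. As $n-\ell\le\ell+3$, this complex vanishes in strands $\ge\ell+3$ by (b). So we need only prove that
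\[
d\colon (R_{\ell+1}\otimes\Lambda)\otimes\Gamma\longrightarrow (R_{\ell+2}\otimes\Lambda)\otimes\Gamma
\]
is surjective, and we may assume $R_{\ell+2}\ne0$.

Choose bases of the two finite dimensional spaces in parentheses. Then $d=\partial+\sum z_j\theta_j$ becomes a matrix with entries in $\kk[\theta]$, acting on columns with entries in $\Gamma$. Its value at $\theta=(0,\dots,0,1)$ is the matrix of the map in (c). Hence it has a square submatrix, using all the rows, whose determinant $\mu\in\kk[\theta]$ is nonzero. By the adjugate formula, the image of $d$ contains $(R_{\ell+2}\otimes\Lambda)\otimes\mu\Gamma$. This is the whole target, by \eqref{e:divisible}.
\end{proof}

\begin{corollary}\label{c:level}
If $f_1,\dots,f_{n+1}$ is admissible, then {\rm(A.3)} holds. If also $n\ge4$, then {\rm(B.4)} holds, and the largest degree of a minimal generator of $G$ is $\ell+1$.
\end{corollary}

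\begin{proof}
By Theorem~\ref{t:linear}, the ideal $L=G/(f_1,\dots,f_n)$ is nonzero and generated in degree $\ell+1$. This proves the assertions about $G$. By \eqref{e:dual} it also shows that the socle of $R$ is $R_{n-\ell-1}$. Since $n-\ell-3\le\ell$, multiplication by $f_{n+1}$ is injective on $P_{n-\ell-3}$, whence
\[
\dim_\kk R_{n-\ell-1}=\binom n{\ell+1}-\binom n{\ell+3}.
\]
By Pascal's rule this number is the same for $n=2\ell+2$ as for $n=2\ell+3$. In the latter case it equals $\frac{2\,(2\ell+3)!}{(\ell+1)!\,(\ell+3)!}=C_{\ell+2}$.
\end{proof}

\section{Admissibility in the general case}\label{s:general}

We now show that general quadrics are admissible. This is the only section in which hypotheses on $\kk$ are used.

\begin{definition}\label{d:general}
A property holds for \emph{general} quadrics if it holds on a nonempty Zariski open subset of the affine space $(Q_2)^{n+1}$. In \cite{DGH} the associated projective space is used instead. This makes no difference to the Main Theorem, because the projection is an open map and rescaling the quadrics does not change the rings.
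\end{definition}

\begin{lemma}\label{l:lefschetz}
Let $m\ge1$, and assume that the characteristic of $\kk$ is zero or greater than $\frac{m+1}{2}$. Set
\[
\ov P=\kk[x_1,\dots,x_{2m}]/(x_1^2,\dots,x_{2m}^2)\quad\text{and}\quad f=x_1x_2+x_3x_4+\dots+x_{2m-1}x_{2m}.
\]
Then $\ov R=\ov P/f\ov P$ satisfies $\ov R_{m+1}=0$.
\end{lemma}

\begin{proof}
The spaces $\ov P_{m-1}$ and $\ov P_{m+1}$ have the same dimension, so it is enough to show that $f$ is injective on $\ov P_{m-1}$.

Let $\Delta_i$ be the linear operator on $\ov P$ that divides a squarefree monomial by $x_{2i-1}x_{2i}$ when this is possible, and sends it to $0$ otherwise. It commutes with multiplication by the other terms of $f$. On a monomial containing $e$ of the two variables $x_{2i-1},x_{2i}$, its commutator with $x_{2i-1}x_{2i}$ is the scalar $1-e$. Thus $\Delta=\sum_i\Delta_i$ satisfies $\Delta f-f\Delta=m-j$ on $\ov P_j$.

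Suppose that $0\ne v\in\ov P_{m-1}$ and $fv=0$. As $\Delta^rv$ has degree $m-1-2r$, the commutation rule reads $f\Delta^{r+1}v=\Delta f\Delta^rv-(2r+1)\Delta^rv$. By induction,
\[
f\Delta^rv=-r^2\Delta^{r-1}v\quad\text{for all }r\ge1.
\]
Take the least $r$ with $\Delta^rv=0$. Then $\Delta^{r-1}v\ne0$, so $r^2=0$ in $\kk$. But the degree $m+1-2r$ of $\Delta^{r-1}v$ is nonnegative, so $1\le r\le\frac{m+1}2$. This contradicts the hypothesis on $\kk$.
\end{proof}

\begin{theorem}\label{t:general}
If $\kk$ is infinite, of characteristic zero or greater than $\frac{n+2}4$, then general quadrics $f_1,\dots,f_{n+1}$ are admissible.
\end{theorem}

\begin{proof}
Conditions (a), (b) and (c) say, respectively, that certain linear maps
\[
(Q_{n-1})^n\to Q_{n+1},\qquad (Q_{n-\ell-2})^{n+1}\to Q_{n-\ell},\qquad
\bigl(Q_{\ell+1}\oplus (Q_\ell)^{n+1}\bigr)\otimes\Lambda\to Q_{\ell+2}\otimes\Lambda
\]
are surjective. These maps are given by $\partial+z_n$ on $Q_{\ell+1}\otimes\Lambda$, and by multiplication by the $f_j$ on the other summands. Their matrices depend polynomially on the coefficients of the $f_j$. Admissibility is therefore an open condition, and one example suffices.

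Put $m=\ell+1$, so that $\frac{m+1}2\le\frac{n+2}4$. Take $f_j=x_j^2$ for $j\le n$, and take $f_{n+1}=f$ as in Lemma~\ref{l:lefschetz}. Clearly (a) holds. If $n=2m$, then $R=\ov R$, and the lemma gives (b), hence also (c).

If $n=2m+1$, then $R=\ov R\otimes\kk[x_n]/(x_n^2)$. By the lemma $R_{m+2}=0$, which is (b), and $R_{m+1}=x_n\ov R_m$. Write $\partial=\sum_px_p\iota_p$, where $\iota_p$ is the contraction of $\Lambda$ with $\iota_p(E_q)=\delta_{pq}$. We have $z_n=x_nE_n$, and $x_p\ov R_m=0$ for $p<n$. Hence
\[
(\partial+z_n)(y\otimes\omega)=x_ny\otimes(\iota_n+E_n)\omega\quad\text{for }y\in\ov R_m\text{ and }\omega\in\Lambda.
\]
Since $(\iota_n+E_n)^2$ is the identity of $\Lambda$, condition (c) follows.
\end{proof}

\section{Poincar\'e series from the Tate complex}

In this section we compute Poincar\'e series over any Artinian ring that has a Tate complex with higher homology in a single strand. We first check that $A$ and $R$ are such rings. For $R$ we use all $n+1$ quadrics, although they do not form a regular sequence.

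\begin{setting}\label{set:strand}
Let $S$ be an Artinian graded quotient ring of $Q/(f_1,\dots,f_c)$, and put
\[
K=\cT_c(S),\qquad H=\HH_{\ge1}(K),\qquad N=\Ker(K\to\kk).
\]
We assume that $H$ is nonzero and lies in a single strand $b\ge1$, and we let $r$ be the least integer with $H_r\ne0$. We regard $H$ as a complex of $S$-modules with zero differential and with $\m H=0$.
\end{setting}

\begin{proposition}\label{p:strand}
If $f_1,\dots,f_{n+1}$ is admissible, then the assumptions of Setting~\ref{set:strand} are met by
\begin{enumerate}[\quad$(1)$]
\item $S=A$, with $(c,b,r)=(n,\ell,1)$, provided that $n\ge4$;
\item $S=R$, with $(c,b,r)=(n+1,\ell+1,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Here $H=\Tor^P_{\ge1}(A,\kk)$, so Theorem~\ref{t:linear} and \eqref{e:shift} apply.

(2): Put $K'=\cT_n(R)$ and $z=z_{n+1}$, which is a cycle of $K'$ of bidegree $(1,2)$. It is not a boundary, because $K'$ agrees with $\cT_n(P)$ in strands $0$ and $1$, and in $\cT_n(P)$ one has $dz=f_{n+1}\ne0$. So the classes of $1$ and $z$ form a basis of $\Tor^P_{\le1}(R,\kk)$, and the complex of vector spaces $\ov K=K'/(\kk1\oplus\kk z)$ has homology $\Tor^P_{\ge2}(R,\kk)$. By Theorem~\ref{t:linear} and \eqref{e:shift}, this homology lies in strand $\ell+1$ and is nonzero in homological degree $2$.

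Write $K=\bigoplus_{p\ge0}K'T^{(p)}$, where $p$ is the last entry of the index $\alpha$. Let $B\subseteq K$ be the $\kk$-span of all $T^{(p)}$ and $zT^{(p)}$. Since $dT^{(p)}=zT^{(p-1)}$ and $d(zT^{(p)})=0$, this is a subcomplex with $\HH(B)=\kk=\HH_0(K)$. Thus $H\cong\HH(K/B)$.

The complex $K/B$ is filtered by $p$, with subquotients $\ov K\,T^{(p)}$, and the filtration is finite in each homological degree. All the subquotients have their homology in strand $\ell+1$. Connecting maps raise the strand by one, so they vanish. Therefore
\begin{equation}\label{e:HR}
H\cong\bigoplus_{p\ge0}\Tor^P_{\ge2}(R,\kk)\,T^{(p)},
\end{equation}
which proves (2).
\end{proof}

The next lemma takes the place of Massey operations.

\begin{lemma}\label{l:formal}
In Setting~\ref{set:strand} there is a subcomplex of graded $S$-modules $W\subseteq\m K\subseteq N$ such that the inclusion $W\to N$ is a quasi-isomorphism, and there is an $S$-linear quasi-isomorphism $W\to H$.
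\end{lemma}

\begin{proof}
Write $K^s=S_s\otimes V$ for strand $s$. Choose a bigraded vector space complement $X$ of $dK^{b-1}$ in $K^b$, and put $W=X\oplus\bigoplus_{s>b}K^s$. Both $d$ and $\m$ raise strands, so $W$ is a subcomplex of $S$-modules. It lies in $\m K$ because $b\ge1$.

As $dX=dK^b$, the complexes $W$ and $K$ have the same homology in strands $>b$, namely zero. In strand $b$ the homology of $W$ is $X\cap\Ker d$, which maps isomorphically onto $H=\HH(N)$. So $W\to N$ is a quasi-isomorphism.

Now take a bigraded $\kk$-linear projection $W\to X\cap\Ker d\cong H$ that vanishes in strands $>b$. It kills $dW$ and $\m W$, so it is a map of complexes of $S$-modules. It is bijective in homology by construction.
\end{proof}

\begin{theorem}\label{t:poincare}
In Setting~\ref{set:strand} the following hold.
\begin{enumerate}[\quad$(1)$]
\item There are equalities
\[
\Po^S_\kk(t,u)=\frac{V(t,u)}{1-tH(t,u)}=\frac{(-t)^{b-1}}{\Hilb_S(-tu)+\bigl((-t)^{b-1}-1\bigr)V(t,u)^{-1}}\,.
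\]
\item The series $q(t,u)=(1-t^2u^2)^c\bigl(1-tH(t,u)\bigr)$ is a polynomial, and for every finitely generated graded $S$-module $M$ one has $q(t,u)\Po^S_M(t,u)\in\mathbb Z[t,u^{\pm1}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a graded free resolution of $M$ over $S$. Apply $F\otimes_S-$ to the exact sequence $0\to N\to K\to\kk\to0$. By Lemma~\ref{l:formal} we have $\HH(F\otimes_SN)\cong\Tor^S(M,\kk)\otimes H$. Since $K$ consists of free modules, $\HH(F\otimes_SK)$ is isomorphic to $Y=\HH(M\otimes_SK)$. We obtain a long exact sequence
\[
\cdots\to\bigl(\Tor^S(M,\kk)\otimes H\bigr)_i\to Y_i\to\Tor^S_i(M,\kk)\to\bigl(\Tor^S(M,\kk)\otimes H\bigr)_{i-1}\to\cdots.
\]
Let $U\subseteq Y$ be the image of the first map. Counting dimensions gives $\Po^S_M=(Y-U)+t(\Po^S_MH-U)$ as series in $t$ and $u$, that is,
\begin{equation}\label{e:count}
\bigl(1-tH(t,u)\bigr)\Po^S_M(t,u)=Y(t,u)-(1+t)U(t,u).
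\end{equation}
The quasi-isomorphism $W\to N$ factors through $\m K$. Hence $U$ is also the image of the map $\HH(F\otimes_S\m K)\to\HH(M\otimes_SK)$.

(1): For $M=\kk$ the map $F\otimes_S\m K\to\kk\otimes_SK$ is zero, so $U=0$. Also $Y=V$, and \eqref{e:count} is the first equality. Taking the Euler characteristic of $K$ in each internal degree gives $\Hilb_S(u)V(-1,u)=1+H(-1,u)$. Substitute $-tu$ for $u$. As $V$ lies in strand $0$ and $H$ in strand $b$, the result is
\[
\Hilb_S(-tu)V(t,u)=1+(-t)^bH(t,u).
\]
Eliminating $H(t,u)$ yields the second equality.

(2): The operators $\theta_j$ are $S$-linear chain maps of $K$, so they preserve $\m K$, and hence $U$. Thus $Y$ and $U$ are subquotients of the bigraded $\kk[\theta]$-module $M\otimes\Lambda\otimes\Gamma$. Its graded dual is a free $\kk[\theta]$-module of finite rank, because $\dim_\kk M$ is finite. Consequently $Y^*$ and $U^*$ are finitely generated over $\kk[\theta]$, where each $\theta_j$ has bidegree $(2,2)$. By the Hilbert--Serre theorem, multiplying $Y(t,u)$ or $U(t,u)$ by $(1-t^2u^2)^c$ gives an element of $\mathbb Z[t,u^{\pm1}]$. Now \eqref{e:count} proves the claim about $M$, and the case $M=S$ shows that $q$ is a polynomial.
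\end{proof}

\begin{corollary}\label{c:poincare}
If $f_1,\dots,f_{n+1}$ is admissible, then {\rm(A.1)} holds, and so does {\rm(B.1)} when $n\ge4$.
\end{corollary}

\begin{proof}
By \eqref{e:V} we have $V(t,u)^{-1}=(1-tu)^n(1-t^2u^2)^{c-n}$. Insert the values of $c$ and $b$ from Proposition~\ref{p:strand} into Theorem~\ref{t:poincare}. Since $q(0,u)=1$, the series in one variable obtained by setting $u=1$ are rational as well.
\end{proof}

\begin{remark}
The Golod property of $P\to A$ (for $n\ge4$) and of $P\to R$, proved in \cite{DGH}, comes out as a by-product. For $A$ we have $V=\Po^P_\kk$ and $H=\Po^P_A-1$ as series. For $R$ we have $V=\Po^P_\kk/(1-t^2u^2)$, and $H=(\Po^P_R-1-tu^2)/(1-t^2u^2)$ by \eqref{e:HR}. In both cases Theorem~\ref{t:poincare}(1) becomes $\Po^S_\kk=\Po^P_\kk/\bigl(1-t(\Po^P_S-1)\bigr)$, which is the defining equality of a Golod homomorphism.
\end{remark}

\section{The rates of $R$ and $A$}

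The first formula of Theorem~\ref{t:poincare}(1) expands without cancellation, so the rate can be read off directly.

\begin{proposition}\label{p:rate}
In Setting~\ref{set:strand} one has $\rate(S)=1+\frac{b-1}{r}$.
\end{proposition}

\begin{proof}
We have $\Po^S_\kk=\sum_{e\ge0}V\cdot(tH)^e$, and all the summands have nonnegative coefficients. A monomial $t^iu^j$ of $V\cdot(tH)^e$ satisfies $j=i+e(b-1)$ and $i\ge e(r+1)$. If $i\ge2$, then $er\le i-1$, both when $e=0$ and when $e\ge1$. Therefore
\[
\frac{j-1}{i-1}=1+\frac{e(b-1)}{i-1}\le1+\frac{b-1}r\,.
\]
Equality is attained by the monomial $t^{r+1}u^{r+b}$ of $tH$.
\end{proof}

\begin{corollary}\label{c:rate}
If $f_1,\dots,f_{n+1}$ is admissible, then {\rm(A.2)} holds, and so does {\rm(B.2)} when $n\ge4$.
\end{corollary}

\begin{proof}
Propositions~\ref{p:strand} and \ref{p:rate} give $\rate(R)=1+\frac\ell2$ and $\rate(A)=\ell$. The rate of $A$ is minimal by Corollary~\ref{c:level}.
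\end{proof}

\section{Generators of the Yoneda algebra of $A$}

It remains to prove (B.3). Lemma~\ref{l:formal} reduces the problem to two strands of the Yoneda algebra, and these can be inspected in the cobar complex.

\begin{chunk}\label{c:cobar}
Let $S$ be an Artinian standard graded $\kk$-algebra. The \emph{cobar complex} $\Omega(S)$ is the tensor algebra on $\bigoplus_{j\ge1}S_j^*$, where a letter from $S_j^*$ has bidegree $(1,j)$. Its differential $d$ is the derivation dual to the multiplication of $S$. The cohomology algebra of $\Omega(S)$ is $\Ext_S(\kk,\kk)$; see \cite[Chapter 1, \S1]{PP}. The strand of a word is the sum of the strands of its letters, and $d$ lowers strands by one. The letters in $S_1^*$ are cocycles, and the words in these letters span strand $0$. So strand $0$ of $\Ext_S(\kk,\kk)$ is generated by $\Ext^1_S(\kk,\kk)$.
\end{chunk}

\begin{theorem}\label{t:yoneda}
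If $n\ge4$ and $f_1,\dots,f_{n+1}$ is admissible, then $\cE=\Ext_A(\kk,\kk)$ is generated as a $\kk$-algebra by $\cE^1$ and $\cE^2$.
\end{theorem}

\begin{proof}
We use Setting~\ref{set:strand} with $S=A$ and $b=\ell$, as Proposition~\ref{p:strand}(1) allows. Applying the hyperext functor $\Ext_A(-,\kk)$ to $0\to N\to K\to\kk\to0$ gives an exact sequence of left $\cE$-modules
\[
\Ext_A(N,\kk)\xrightarrow{\ \delta\ }\cE\longrightarrow\Ext_A(K,\kk)=V^*,
\]
in which $\delta$ raises the cohomological degree by one and preserves the internal degree. By Lemma~\ref{l:formal}, the left $\cE$-module $\Ext_A(N,\kk)$ is isomorphic to $\cE\otimes H^*$. Since $V^*$ lies in strand $0$, every positive strand of $\cE$ is contained in $\cE\cdot\delta(H^*)$. The space $\delta(H^*)$ lies in strand $\ell-1$ and in cohomological degrees $\ge2$. By induction on the cohomological degree, $\cE$ is generated by its strands $0$ and $\ell-1$. In view of \ref{c:cobar}, we need only treat strand $\ell-1$ for $\ell\ge2$.

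The surjection $P\to A$ makes $\Omega(A)$ a differential graded subalgebra of $\Omega(P)$. As $A_j=P_j$ for $j\le\ell$, the two agree in strands $\le\ell-1$. Let $\zeta\in\Omega(A)$ be a cocycle in strand $\ell-1$. Since $\Ext_P(\kk,\kk)$ lies in strand $0$, we have $\zeta=d\eta$ for some $\eta$ in strand $\ell$ of $\Omega(P)$.

Consider a word in that strand. Either all its letters have strand $\le\ell-1$, and then it belongs to $\Omega(A)$, or it has the form $\alpha\phi\beta$, where $\phi\in P_{\ell+1}^*$ and $\alpha,\beta$ are possibly empty words in $A_1^*$. In the second case $d(\alpha\phi\beta)=\pm\alpha(d\phi)\beta$. Here $d\phi$ lies in strand $\ell-1$, so it is a cocycle of $\Omega(A)$, and it has cohomological degree $2$. Thus the class of $\zeta$ in $\cE$ is a linear combination of products $[\alpha][d\phi][\beta]$, all of which lie in the subalgebra generated by $\cE^1$ and $\cE^2$.
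\end{proof}

Together with Theorem~\ref{t:general} and Corollaries~\ref{c:level}, \ref{c:poincare} and \ref{c:rate}, this completes the proof of the Main Theorem.

\end{document}
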